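\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\br}{\mathbf{r}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
{\Large\bf Twisted Kasner Branes and Their Solvability\\ in Arbitrary Signature}
\vskip 2cm
{\bf Abstract}
\end{center}
We construct Kasner branes whose metric mixes the directions of the flux with the remaining ones. They are given in closed form for every dimension $d\geq4$, form rank and dilaton coupling. For magnetic or electric flux and any signature, we then determine exactly which theories have a general one-variable solution expressible by quadratures in the Kasner coordinate. They are labelled by $A_n$, $B_n$, $D_n$, $E_6$, $E_7$ and $E_8$, and a single formula gives all their solutions. In every other theory almost no solution can be so expressed.
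\end{titlepage}

\section{Introduction}

The simplest anisotropic solution of the Einstein equations goes back to Kasner \cite{kasner}. In $d=n+1$ dimensions, in any signature \cite{harvey} and with a massless scalar included, it reads
\begin{equation}
ds^2=\epsilon_0d\tau^2+\sum_{i=1}^n\epsilon_i\tau^{2a_i}dx_i^2,\qquad \phi=a_0\log\tau ,
\end{equation}
where $\epsilon_0,\epsilon_i=\pm1$ and
\begin{equation}
\sum_{i=1}^na_i=\sum_{i=1}^na_i^2+\frac12a_0^2=1. \label{kc}
\end{equation}
Now add an $m$-form field strength, with the action
\begin{equation}
\int d^dx\sqrt{|\hat g|}\left(R-\frac12\partial_\mu\phi\,\partial^\mu\phi-\frac{\epsilon}{2\,m!}e^{\beta\phi}F_m^2\right),\qquad\epsilon=\pm1, \label{act}
\end{equation}
where $\hat g$ is the space-time metric. Put $m=p$ and $q=n-p$, with $p,q\geq1$, and take
\begin{equation}
F_p=P\,dx_1\wedge\dots\wedge dx_p. \label{flux}
\end{equation}
Two constants will appear throughout:
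\begin{equation}
\gamma=\frac{p-1}{d-2},\qquad\delta=q\gamma+\frac{\beta^2}{2}.
\end{equation}
Extending the four-dimensional work of Kastor and Traschen \cite{kt}, Sabra \cite{sabra} obtained the Kasner branes
\begin{align}
ds^2&=H^{2(1-\gamma)/\delta}\Big(\epsilon_0d\tau^2+\sum_{i\leq p}\epsilon_i\tau^{2a_i}dx_i^2\Big)+H^{-2\gamma/\delta}\sum_{i>p}\epsilon_i\tau^{2a_i}dx_i^2,\nonumber\\
\phi&=a_0\log\tau-\frac\beta\delta\log H,\qquad H=c_1+c_2\tau^{2l},\qquad l=\sum_{i>p}a_i+\frac\beta2a_0, \label{old}
\end{align}
with $a_0=0$, together with their electric duals and some dyonic versions. Fakhredin and Sabra \cite{fs} allowed $a_0\neq0$ and replaced the last $q$ exponents by a matrix. Theories with several scalars and vectors, or with a scalar potential, were treated more recently in \cite{ss}. Diagonal solutions with several fluxes have long been studied through Toda equations \cite{im,diag}.

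The form-field solutions just described have no metric components linking the directions of a flux to the other directions. Solutions with such components are known at the special couplings where dimensional reduction produces a hidden symmetry \cite{mv,hidden}. In general these components give rise to the symmetry walls of cosmological billiards \cite{dhn}, and they can make the evolution oscillatory \cite{leblanc}. The related Toda systems of strictly hyperbolic type fail the Painlev\'e test \cite{gim}.

Here we drop the restriction on the metric and obtain two results. In section 2 we extend (\ref{old}) to twisted Kasner branes, which link the two sets of directions and need no special value of $\beta$. In section 3 we use these branes to decide when the general one-variable solution can be found by quadratures. For $d\geq4$ and magnetic or electric flux, this happens if and only if
\begin{equation}
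\delta=2\ \text{ and }\ pq<2(p+q),\qquad\text{or}\qquad\delta=1\ \text{ and }\ \min(p,q)=1. \label{list}
\end{equation}
The integration of the cases (\ref{list}) uses a known method. To our knowledge, the twisted branes at general coupling and the proof that the list is complete are new.

\section{Brane Solutions}

Consider the metric
\begin{equation}
ds^2=\epsilon_0|g|\,dt^2+g_{ij}(t)\,dx_idx_j,\qquad|g|=|\det g_{ij}|, \label{met}
\end{equation}
where $g_{ij}$ is any non-degenerate symmetric matrix. The Kasner coordinate of (\ref{old}) is $\tau=e^t$. With a dot for $d/dt$ and $k=\frac12g^{-1}\dot g$, the Ricci tensor is
\begin{equation}
R^i{}_j=-\frac{\epsilon_0}{|g|}\dot k^i{}_j,\qquad R_{tt}=-\tr\dot k+(\tr k)^2-\tr k^2,\qquad R_{ti}=0 .
\end{equation}
Let $F_p=B$ be any constant $p$-form in the $dx_i$. It solves its own field equation identically. Define
\begin{equation}
(B,C)=\frac1{p!}B_{i_1\dots i_p}C^{i_1\dots i_p},\qquad S(B)^i{}_j=\frac1{(p-1)!}B^{ii_2\dots i_p}B_{ji_2\dots i_p},
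\end{equation}
and put $\sigma=-\epsilon\epsilon_0$. The Einstein and dilaton equations of (\ref{act}) become
\begin{align}
\dot k&=\frac\sigma2|g|e^{\beta\phi}\big[S(B)-\gamma(B,B)\big],\qquad\ddot\phi=-\beta V,\nonumber\\
(\tr k)^2-\tr k^2-\frac12\dot\phi^2&=V\equiv\frac\sigma2|g|e^{\beta\phi}(B,B). \label{eom}
\end{align}
The last equation is a constraint, which is preserved by the other two.

For an electric field, the form equation gives $F_{ti_2\dots i_m}=e^{-\beta\phi}Q_{i_2\dots i_m}$ with $Q^{i_2\dots i_m}$ constant. Let $B'$ be the contraction of $Q$ with $dx_1\wedge\dots\wedge dx_n$. Then
\[
(Q,Q)=\det g\,(B',B'),\qquad S(Q)=\det g\,\big[(B',B')-S(B')\big],
\]
and we recover (\ref{eom}) for $B'$ with
\begin{equation}
p=d-m,\qquad\beta\to-\beta,\qquad\sigma=\epsilon\,\mathrm{sign}\det g. \label{dual}
\end{equation}
Everything below therefore has an electric version. For a dyonic field the sources due to $B$ and $B'$ add, and the $R_{ti}$ equation requires $Q^{i_2\dots i_m}B_{ji_2\dots i_m}=0$.

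It is convenient to treat the metric and the dilaton together. On pairs $\mathbf X=(X,x)\in\mathfrak{gl}(n)\oplus\mathbb R$ we introduce the DeWitt product and a representation on $p$-forms,
\begin{align}
\langle\mathbf X,\mathbf X'\rangle&=\tr XX'-\tr X\tr X'+\frac12xx',\nonumber\\
(\rho(\mathbf X)B)_{i_1\dots i_p}&=\Big(\tr X+\frac\beta2x\Big)B_{i_1\dots i_p}-\sum_{s=1}^pX^j{}_{i_s}B_{i_1\dots j\dots i_p}.
\end{align}
A matrix $X$ on its own stands for $(X,0)$. Write $g=\mathcal E^T\eta\,\mathcal E$ with $\eta=\mathrm{diag}(\epsilon_1,\dots,\epsilon_n)$, and set
\begin{equation}
X^*=\eta^{-1}X^T\eta,\qquad A=\dot{\mathcal E}\mathcal E^{-1},\qquad\mathbf A=(A,\dot\phi),\qquad\bk=\Big(\frac{A+A^*}2,\dot\phi\Big).
\end{equation}
Let $b$ be the array of components of $|g|^{1/2}e^{\beta\phi/2}B$ in the frame $\mathcal E\,dx$. Since $k=\frac12\mathcal E^{-1}(A+A^*)\mathcal E$, the equations (\ref{eom}) are equivalent to
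\begin{align}
\dot{\bk}+\frac12[A^*,A]+M(b)&=0,\qquad\dot b=\rho(\mathbf A)b, \label{fr}\\
\langle\bk,\bk\rangle+V(b)&=0. \label{con}
\end{align}
Here indices are raised with $\eta$, and
\begin{equation}
M(b)=\frac\sigma2\big(\gamma(b,b)-S(b),\ \beta(b,b)\big),\qquad V(b)=\frac\sigma2(b,b).
\end{equation}
From $\tr S(b)=p(b,b)$ one finds
\begin{equation}
\langle M(b),\mathbf X\rangle=\frac\sigma2(b,\rho(\mathbf X)b). \label{mom}
\end{equation}
In the dyonic case $b$ has two parts, and $M$, $V$ and (\ref{mom}) are summed over them.

We now construct the solutions. Take constants with $\lambda=4l^2c_1c_2\neq0$, and on an interval where $H>0$ put
\begin{equation}
H=c_1+c_2e^{2lt},\qquad f=\frac{e^{lt}}H,\qquad\chi=\frac{e^{2lt}}{2lc_1H}.
\end{equation}
These functions obey $\frac{d^2}{dt^2}\log H=\lambda f^2$ and $\dot\chi=f^2$. Let $\mathbf K=(K,a_0)$ and $\mathbf D=(D,d_0)$ be constant, with $K=K^*$, $D=D^*$ and $[K,D]=0$, and let $T$ be a constant matrix. \emph{The fields}
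\begin{equation}
\mathcal E=e^{tK}H^De^{\chi T},\qquad\phi=a_0t+d_0\log H \label{sol}
\end{equation}
\emph{solve the equations of motion whenever}
\begin{gather}
[K,T]=-lT,\qquad[D,T]=T,\nonumber\\
\rho(\mathbf K)B=lB,\qquad\rho(\mathbf D)B=-B,\qquad\rho(T)B=0, \label{c1}\\
\lambda\mathbf D+M(B)+\frac12[T^*,T]=0,\qquad\langle\mathbf K,\mathbf K\rangle=0. \label{c2}
\end{gather}
For dyons, the condition following (\ref{dual}) is imposed as well.

To prove this, put $\mathbf Z=\mathbf K+(\dot H/H)\mathbf D$. The conditions (\ref{c1}) give $b=fB$, $\mathbf A=\mathbf Z+fT$ and $[Z,T]=-(\dot f/f)T$. Hence
\[
\dot{\bk}=\lambda f^2\mathbf D+\frac{\dot f}2(T+T^*),\qquad[A^*,A]=-\dot f(T+T^*)+f^2[T^*,T],
\]
and (\ref{fr}) reduces to the first equation of (\ref{c2}). Next, take the product of that equation with $\mathbf D$ and with $\mathbf K$. Using (\ref{mom}) we get
\[
\lambda\langle\mathbf D,\mathbf D\rangle=W,\qquad\lambda\langle\mathbf K,\mathbf D\rangle=-lW,\qquad W=V(B)+\frac12\tr T^*T .
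\]
The relation $[D,T]=T$ implies $\tr T=\tr T^2=\tr ZT=0$. Therefore
\[
\langle\bk,\bk\rangle+V(b)=\langle\mathbf Z,\mathbf Z\rangle+Wf^2=\langle\mathbf K,\mathbf K\rangle+\frac W\lambda\,\frac{\ddot H-2l\dot H}H=0,
\]
which is (\ref{con}). The brane solutions of \cite{sabra,fs} belong to the case $T=0$.

We next solve the algebraic conditions with $T\neq0$ for the flux (\ref{flux}). Let $E_{ij}$ be the matrix units and $\Pi$ the projector on the first $p$ directions. The flux wall and the symmetry walls of \cite{dhn} are
\begin{equation}
\br_0=(\gamma-\Pi,\ \beta),\qquad\br_i=E_{ii}-E_{i+1,i+1}\quad(1\leq i<n).
\end{equation}
They are linearly independent, since $\tr(\gamma-\Pi)\neq0$. The non-zero entries of their symmetric Gram matrix $G_{ij}=\langle\br_i,\br_j\rangle$ are
\begin{equation}
G_{00}=\delta,\qquad G_{0p}=-1,\qquad G_{ii}=2,\quad G_{i,i+1}=-1\quad(i\geq1). \label{gram}
\end{equation}
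Choose $1\leq r\leq p$ and $1\leq s\leq q$. We twist the last $r$ flux directions with the next $s$ directions by taking
\begin{equation}
T=\sum_{i=p-r+1}^{p+s-1}J_iE_{i+1,i},\qquad I=\{0\}\cup\{p-r+1,\dots,p+s-1\}.
\end{equation}
Then $\rho(T)B=0$, and $M(B)+\frac12[T^*,T]=\sum_{i\in I}v_i\br_i$ with
\begin{equation}
v_0=\frac\sigma2\epsilon_1\cdots\epsilon_pP^2,\qquad v_i=\frac12\epsilon_i\epsilon_{i+1}J_i^2. \label{v}
\end{equation}
For diagonal $K$ and $D$, the conditions (\ref{c1}) hold if $\langle\br_i,\mathbf K\rangle=l$ and $\langle\br_i,\mathbf D\rangle=-1$ for all $i\in I$. Combining this with (\ref{c2}), we need
\begin{equation}
v_i=\lambda u_i,\qquad\mathbf D=-\sum_{i\in I}u_i\br_i,\qquad\sum_{j\in I}G_{ij}u_j=1\quad(i\in I). \label{lin}
\end{equation}
Put $L=r+s$ and $h=h(r,s)=rs/L$. Let $\omega_j=js/L$ for $0\leq j\leq r$ and $\omega_j=r(L-j)/L$ for $r\leq j\leq L$. The combination $2\omega_j-\omega_{j-1}-\omega_{j+1}$ equals $1$ at $j=r$ and vanishes otherwise. For $\delta\neq h$ the linear system is thus solved by
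\begin{equation}
u_0=\frac{2+rs}{2(\delta-h)},\qquad u_{p-r+j}=\frac{j(L-j)}2+u_0\,\omega_j\quad(0<j<L). \label{u}
\end{equation}
Normalising $\tr K=1$ and writing $\theta=e^{\chi T}dx$, which is polynomial in $\chi$, we arrive at the twisted Kasner branes
\begin{align}
ds^2={}&H^{2(1-\gamma)u_0}\Big(\epsilon_0d\tau^2+\sum_{i\leq p-r}\epsilon_i\tau^{2a_i}dx_i^2\Big)+H^{-2\gamma u_0}\sum_{i>p+s}\epsilon_i\tau^{2a_i}dx_i^2\nonumber\\
&+H^{2(r/L-\gamma)u_0}\sum_{j=1}^L\epsilon_{p-r+j}\,H^{2j-L-1}\,\tau^{2a_{p-r+j}}\,\theta_{p-r+j}^2,\nonumber\\
\phi={}&a_0\log\tau-\beta u_0\log H. \label{tw}
\end{align}
The exponents obey (\ref{kc}) together with
\begin{equation}
l=\sum_{j>p}a_j+\frac\beta2a_0=a_i-a_{i+1}\qquad(p-r<i<p+s).
\end{equation}
The constants $P$ and $J_i$, and the admissible signs $\epsilon_i$, are fixed by (\ref{v}) with $v_i=\lambda u_i$. Several chains on disjoint sets of directions can be twisted at once. The only change in (\ref{u}) is that $rs$ and $h$ in $u_0$ become sums over the chains.

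No linear change of the $x_i$ removes the twist. Indeed, $k$ commutes with $S(B)$ whenever the metric splits into a flux block and a transverse block. For (\ref{tw}) the commutator has a frame component proportional to $J_p$, and $J_p\neq0$ because $u_p=(\delta rs+2h)/(2\delta-2h)\neq0$.

Real twisted cosmologies, with $\sigma=\epsilon_i=1$ for $i\geq1$, exist for every $d\geq4$, $p$ and $\beta$. To see this, write $\mathbf K=\mathbf K_0-l\mathbf D$. We need a diagonal $\mathbf K_0$ orthogonal to the $\br_i$, $i\in I$, with $\langle\mathbf K_0,\mathbf K_0\rangle=-l^2\sum u_i$. The DeWitt product on diagonal pairs is Lorentzian, and $r=s=1$ gives
\begin{equation}
u_0=\frac3{2\delta-1},\qquad u_p=\frac{\delta+1}{2\delta-1}. \label{u11}
\end{equation}
For $\delta>\frac12$ these are positive and the two walls span a spacelike plane. For $\delta<\frac12$ they are negative and the plane is Lorentzian. For $\delta=\frac12$ we take $L=3$ instead. The $u_i$ are then $-12,-3,-7$, and the walls span a proper Lorentzian subspace. In each case $\mathbf K_0$ exists, and choosing $\lambda$ with the sign of $u_0$ makes every $v_i$ positive.

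As a first example, take four-dimensional Einstein--Maxwell--dilaton theory with $\epsilon=1$ and any $\beta\neq0$. The choice $r=s=1$ gives
\begin{align}
ds^2&=H^{3/\beta^2}\big(-d\tau^2+\tau^{2a_1}dx_1^2\big)+H^{-1}\tau^{2a_2}dx_2^2+H\tau^{2a_3}(dx_3+J\chi\,dx_2)^2,\nonumber\\
F_2&=P\,dx_1\wedge dx_2,\qquad\phi=a_0\log\tau-\frac3\beta\log H,
\end{align}
where (\ref{kc}) holds and
\[
l=a_2-a_3=a_3+\frac\beta2a_0,\qquad P^2=\frac{6\lambda}{\beta^2},\qquad J^2=\frac{\lambda(\beta^2+3)}{\beta^2}.
\]
Reversing the sign of the first bracket in the metric gives a static solution of the same theory.

As a second example, take eleven-dimensional supergravity, where $p=4$, $q=6$ and $\beta=a_0=0$. The Chern--Simons term does not contribute because $F_4\wedge F_4=0$. The choice $(r,s)=(4,5)$ and $\lambda=-2$ gives
\begin{align}
ds^2&=-H^{-66}d\tau^2+\sum_{j=1}^9H^{2j-21}\tau^{2a+2(5-j)l}\,\theta_j^2+H^{33}\tau^{2-18a}dx_{10}^2,\nonumber\\
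H&=1-\frac{\tau^{2l}}{2l^2},\qquad a=\frac{443\pm11\sqrt{969}}{3950},\qquad l=\frac{1-4a}{11},
\end{align}
with $P^2=198$ and $\frac12(J_1^2,\dots,J_8^2)=(47,96,147,200,156,114,74,36)$. The walls of this solution are the simple roots of the hyperbolic algebra $E_7^{++}$, so they do not fit into any finite-dimensional duality algebra.

The device of making several Toda potentials proportional is familiar from block-orthogonal branes \cite{im} and from principal three-dimensional subalgebras \cite{no}. In (\ref{sol}) it is applied to the flux and the off-diagonal metric together.

\section{General Solutions}

We now allow arbitrary initial data in (\ref{eom}). The flux is magnetic or, through (\ref{dual}), electric. A function is called Liouvillian if it is built from its variable by finitely many algebraic operations, exponentiations and integrations. This class is the same for $t$ and for $\tau=e^t$. We shall prove the following statement.

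\medskip
\emph{Let $d\geq4$ and $p,q\geq1$, with any signature and either sign $\epsilon$. If (\ref{list}) holds, then every solution, for every constant form $B$, is elementary and is given by (\ref{gen}) below. If (\ref{list}) fails, then the initial data for which $g_{ij}$ and $\phi$ are Liouvillian have measure zero on the constraint surface. This is so both when $B$ ranges over all forms and when it is restricted to (\ref{flux}).}
\medskip

Suppose first that (\ref{list}) holds. We use the factorisation method for non-abelian Toda equations \cite{ls}; see \cite{mv,hidden} for related integrations. By (\ref{gram}), the $\br_i$ are the simple roots of a split real simple Lie algebra $\mathfrak g$ of rank $n$. For $\delta=1$ it is $B_n$. For $\delta=2$ it is $A_n$, $D_n$ or $E_n$, according as $\min(p,q)$ is $1$, $2$ or $3$.

Adjoin to $\mathfrak g$, as a centre, the line of diagonal pairs orthogonal to all the $\br_i$. Grade the resulting algebra by the coefficient of $\br_0$. Its degree zero part is $\mathfrak{gl}(n)\oplus\mathbb R$, and the DeWitt product extends to an invariant form. Its degree one part is irreducible with lowest weight $\br_0$. It is therefore the representation $\rho$, whose lowest weight vector is (\ref{flux}). Write $C^+$ for the element corresponding to a form $C$, and define $B^-$ in degree $-1$ by
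\begin{equation}
\langle B^-,C^+\rangle=\frac\sigma2(B,C)_\eta\qquad\text{for all }C.
\end{equation}

A linear change of coordinates, together with a shift of $\phi$ that rescales $B$, sets $g(0)=\eta$ and $\phi(0)=0$. Regard $\mu=(\eta^{-1}g,2\phi)$ as an element of the group $GL(n)\times\mathbb R$, and put $\mathbf k=(k,\dot\phi)$. Then $\mu^{-1}\dot\mu=2\mathbf k$ and $|g|e^{\beta\phi}(B,C)_g=(B,\rho(\mu)C)_\eta$. The evolution equations in (\ref{eom}) say that, for all $\mathbf X$,
\[
\langle\dot{\mathbf k},\mathbf X\rangle=-\frac\sigma2\big(B,\rho(\mu)\rho(\mathbf X)B\big)_\eta=-\big\langle\mu^{-1}B^-\mu,[\mathbf X,B^+]\big\rangle .
\]
By invariance of the form, this is
\begin{equation}
\frac d{dt}(\mu^{-1}\dot\mu)=2\,[\mu^{-1}B^-\mu,B^+]. \label{nat}
\end{equation}

Now set
\begin{equation}
Y=2\mathbf k(0)+B^++2B^-.
\end{equation}
For small $t$, factorise $\Gamma=e^{tY}=N_+\tilde\mu N_-$ into factors generated by elements of positive, zero and negative degree. Let $\zeta$ be the degree $-1$ part of $\log N_-$. The degree zero part of $N_-\Gamma^{-1}\dot\Gamma N_-^{-1}=N_-YN_-^{-1}$ and the degree $-1$ part of $N_+^{-1}\dot\Gamma\Gamma^{-1}N_+=N_+^{-1}YN_+$ give
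\[
\tilde\mu^{-1}\dot{\tilde\mu}=2\mathbf k(0)+[\zeta,B^+],\qquad\dot\zeta=2\tilde\mu^{-1}B^-\tilde\mu .
\]
So $\tilde\mu$ solves (\ref{nat}) with the same initial data as $\mu$, and the two coincide.

To extract $\mu$, let $\Lambda_i$ be the fundamental weights of $\mathfrak g$. Consider the irreducible representations with lowest weights $-\Lambda_0$ and $-\Lambda_{n-1}$, with the centre acting trivially. Their subspaces of lowest degree are a line and the defining representation $\mathbb R^n$ of $\mathfrak{sl}(n)$. Let $\mathcal H(t)$ and $\mathcal M(t)$ be the diagonal blocks of $e^{tY}$ on these two subspaces. The factors $N_\pm$ drop out of both blocks.

Expand a diagonal pair as $\mathbf X=\sum_i2x_i\br_i/G_{ii}+(z,z')$, where $(z,z')$ is central, so that $z$ is a multiple of the identity. Then
\[
X_{nn}=-x_{n-1}+\frac{2\gamma}\delta x_0+z,\qquad x=\frac{2\beta}\delta x_0+z'.
\]
Hence $\mathbf X$ acts as $-x_0$ on the line and as $X-2\gamma x_0/\delta-z$ on $\mathbb R^n$. Exponentiating, and now taking $(z,z')$ to be the central part of $\mathbf k(0)$, we obtain
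\begin{equation}
g(t)=e^{2zt}\,\mathcal H(t)^{-2\gamma/\delta}\,\eta\,\mathcal M(t),\qquad\phi(t)=z't-\frac\beta\delta\log\mathcal H(t). \label{gen}
\end{equation}
The function $\mathcal H$ and the entries of $\mathcal M$ are finite sums of polynomials times exponentials. By analyticity, (\ref{gen}) holds on the whole interval of existence. The data are subject only to $k(0)^*=k(0)$ and $\langle\mathbf k(0),\mathbf k(0)\rangle+V(B)=0$. This proves the first half of the statement.

For the second half we need a theorem of Casale \cite{casale}. Consider a system of ordinary differential equations in $\tau$ with rational right-hand side. Suppose that it is integrable by quadratures. This means that it has a solution whose components are algebraically independent over $\mathbb C(\tau)$ and lie in a differential field obtained from $\mathbb C(\tau)$ by finitely many adjunctions of algebraic elements, integrals (including new constants) and exponentials of integrals. The theorem says that the differential Galois group of the linearised system along an algebraic solution then has solvable identity component. By Picard--Vessiot theory, all solutions of that linearised system are Liouvillian \cite{morales}. Following the approach of Yoshida and of Morales-Ruiz and Ramis \cite{yoshida,morales}, we shall test this property on particular solutions, namely the twisted branes.

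We first bring the equations to the required form. For almost all initial data we can choose $\mathcal E$ lower triangular, with a suitable ordering of the signs in $\eta$. Then $A$ is lower triangular and depends linearly on $\bk$. The diagonal direction orthogonal to all the $\br_i$ commutes with every matrix and is annihilated by $\rho$. Consequently (\ref{fr}) gives a closed polynomial system, with coefficients in $\mathbb Q(\beta)$, for
\begin{equation}
b,\qquad A_{ij}\quad(i>j),\qquad y_i=\langle\br_i,\bk\rangle\quad(0\leq i<n). \label{red}
\end{equation}
As a system in $\tau$ it is rational. The constraint determines the one remaining component of $\bk$, generically up to two choices, so the initial values of (\ref{red}) fill an open set. The condition that $b$ is proportional to (\ref{flux}) is preserved by the evolution, and the argument below is the same with or without it.

Let $\Bbbk$ be the algebraic closure of $\mathbb Q(\beta)$. It is countable, so outside a set of measure zero the values of (\ref{red}) at $\tau=1$ are algebraically independent over $\Bbbk$. The functions (\ref{red}) are then algebraically independent over $\Bbbk(\tau)$, since any polynomial relation could be divided by a power of $\tau-1$ and evaluated at $\tau=1$. Suppose that $g$ and $\phi$ are Liouvillian for one such set of data. Then the functions (\ref{red}) lie in a finite Liouvillian tower over $\Bbbk(\tau)$. Extending scalars from $\Bbbk$ to an independent copy of $\mathbb C$ shows that Casale's hypothesis holds. It is therefore enough, whenever (\ref{list}) fails, to find a complex solution which is rational in $\tau$ and has a linear perturbation that is not Liouvillian.

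Choose $r$, $s$ and $I$ as in section 2. Take $b=\alpha_0\,dx_1\wedge\dots\wedge dx_p$, and let the only off-diagonal entries of $A$ be $A_{i+1,i}=\alpha_i$ for $i\in I$, $i\neq0$. Define $v_i$ by (\ref{v}), with $\alpha_0,\alpha_i$ in place of $P,J_i$. This truncation is consistent with (\ref{fr}), which becomes
\begin{equation}
\dot\alpha_i=y_i\alpha_i\quad(i\in I),\qquad\dot y_i=-\sum_{j\in I}G_{ij}v_j\quad(0\leq i<n). \label{toda}
\end{equation}
If no $v_i$ vanishes, the perturbations $\xi_i$ of $\log v_i$ satisfy
\begin{equation}
\ddot\xi_i=-2\sum_{j\in I}G_{ij}v_j\xi_j. \label{ve}
\end{equation}

Suppose that $\delta\neq h(r,s)$ and that no $u_i$ in (\ref{u}) vanishes. The twisted brane gives the solution $v_i=u_i/\cosh^2t$ and $y_i=-\tanh t$ for $i\in I$. The other $y_i$ are linear in $\tanh t$, and all variables are rational in $\tau$. Each eigenvalue $\nu$ of the matrix
\begin{equation}
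\mathcal U_{ij}=2G_{ij}u_j\qquad(i,j\in I)
\end{equation}
gives a mode of (\ref{ve}). In the variable $w=\tanh t$, this mode obeys Legendre's equation
\begin{equation}
\frac d{dw}\Big((1-w^2)\frac{d\xi}{dw}\Big)+\nu\xi=0 .
\end{equation}
The monodromies at $w=\pm1$ are non-trivial unipotent matrices. If they fix the same line, there is a solution holomorphic at both points. That solution is a polynomial, of degree $j$ say, and then $\nu=j(j+1)$. Otherwise they generate a Zariski dense subgroup of $SL(2,\mathbb C)$, and no non-zero solution is Liouvillian. Integrability by quadratures thus requires that
\begin{equation}
\text{every eigenvalue of $\mathcal U$ lies in }\{0,2,6,12,20,30,\dots\}. \label{test}
\end{equation}
There are three cases to examine.

\medskip
(i) Suppose that $\delta=h(r,s)$ for some $1\leq r\leq p$ and $1\leq s\leq q$. The restriction of $G$ to $I$ then has the positive null vector $\hat u_0=1$, $\hat u_{p-r+j}=\omega_j$. So (\ref{toda}) has a solution rational in $\tau$ with $v_i=\hat u_i\tau^2$ and $y_i=1$ for $i\in I$. The matrix $2G_{ij}\hat u_j$ has positive trace, and hence an eigenvalue $\nu\neq0$. The corresponding mode obeys
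\begin{equation}
\frac{d^2\xi}{d\tau^2}+\frac1\tau\frac{d\xi}{d\tau}+\nu\xi=0 .
\end{equation}
This is Bessel's equation of order zero, which has no non-zero Liouvillian solution \cite{morales}.

\medskip
(ii) Suppose that $\delta<h(p,q)=pq/n$ and that (i) does not apply. Among the pairs with $\delta<h(r,s)$, choose one with $r+s$ smallest. Then $\delta\geq h(r-1,s)$ and $\delta\geq h(r,s-1)$. This remains true for $r=1$ or $s=1$, because $\delta\geq0$. Since $h(r,s)-h(r-1,s)=s^2/(L(L-1))$, and similarly with $r$ and $s$ exchanged, we have
\[
0<h-\delta\leq\frac{\min(r^2,s^2)}{L(L-1)} .
\]
Hence $u_0<0$, and for $0<j\leq r$
\[
-u_0\,\omega_j\geq\frac{(2+rs)\,j\,(L-1)}{2s}>\frac{j(L-j)}2 .
\]
The range $r\leq j<L$ follows on exchanging $r$ with $s$ and $j$ with $L-j$. By (\ref{u}), all the $u_i$ are negative. Thus $\tr\mathcal U<0$, which contradicts (\ref{test}).

\medskip
(iii) Suppose that $\delta>pq/n$. Since $n\geq3$, we have $\delta>\frac23$. For $r=s=1$, equation (\ref{u11}) shows that the eigenvalues of $\mathcal U$ are
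\begin{equation}
2\qquad\text{and}\qquad3+\frac9{2\delta-1}.
\end{equation}
The second lies strictly between $3$ and $30$. By (\ref{test}) it must be $6$, $12$ or $20$, so $\delta$ is $2$, $1$ or $\frac{13}{17}$. For $\delta=\frac{13}{17}$, take a chain with $L=3$. The $u_i$ are $\frac{102}5,\frac{39}5,\frac{73}5$, and $\tr\mathcal U=\frac{604}5$ is not an integer, so this value is excluded. Only $\delta=2$ and $\delta=1$ remain. For these, the inequality $\delta>pq/n$ is exactly (\ref{list}). This completes the proof.

\medskip
The theory without a dilaton corresponds to a set of measure zero among the data with $\beta=0$, so it needs a separate remark. For $p\geq2$ we have $\delta=h(p-1,q)$, and case (i) applies with $I$ omitting only the index $1$. The vector $\sum\hat u_i\br_i$ is null and is orthogonal to every wall except $\br_1$. With $\dot\phi=0$, the constraint is therefore linear in $y_1$, with a coefficient proportional to $\sum\hat u_iy_i$. This coefficient is non-zero on the solution used in (i). Eliminating $y_1$ leaves a rational system to which the same argument applies. Hence almost no solution is Liouvillian in this theory either.

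In particular, the negative result holds for Einstein--Maxwell theory in every $d\geq4$. It also holds for eleven-dimensional supergravity in all its signatures \cite{hull}, with electric flux or with the flux (\ref{flux}), since $F_4\wedge F_4=0$ in both cases. The ten-dimensional actions (\ref{act}) with type II couplings all have $\delta=2$. They are solved completely by (\ref{gen}) for $p=1,2,7,8$, and are not solvable by quadratures for $3\leq p\leq6$. In four-dimensional Einstein--Maxwell--dilaton theory, the solvable couplings are exactly $\beta^2=1$ and $\beta^2=3$.

\bigskip

To summarise, Kasner branes have elementary twisted extensions at every dilaton coupling. Their perturbations show that, for $d\geq4$, the general magnetic or electric solution is obtainable by quadratures only in the cases (\ref{list}), where it is given by (\ref{gen}). The negative result concerns Liouvillian functions of the Kasner coordinate. It does not rule out parametric representations or higher transcendents, and the borderline couplings $\delta=pq/n$ are natural places to look for them. We have not classified the three-dimensional theories or the general dyonic solutions, and both problems deserve further study.

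\end{document}
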